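\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Lm}{\mathscr L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\IC}[1]{\mathcal I_{#1}\mathcal C}
\newcommand{\Xhat}{\widehat X}
\newcommand{\ihat}{\hat\imath}
\newcommand{\n}{\mathfrak n}
\newcommand{\sa}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
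\newcommand{\q}{\mathfrak q}
\newcommand{\al}{\alpha}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mS}{SS}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Intersection cohomology is not always weighted cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Xhat$ be the reductive Borel--Serre compactification of an arithmetic
quotient of the symmetric space of a reductive $\QQ$-group. Saper showed that
bounded $\Lm$-modules on $\Xhat$ are built from middle weighted cohomology
$\Lm$-modules. He deduced that middle intersection cohomology and middle
weighted cohomology agree, for conjugate self-contragredient coefficients,
outside of $\QQ$-types $D$, $E$, and $F$, and he expected this restriction to
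be unnecessary. We show that the decomposition exists for every weight profile
and is functorial. We extend the isomorphism to types $D$ and $F$ over any
number field with a real place. Finally we prove that the restriction cannot
be dropped altogether: for $E_8$ over $\QQ(\zeta_5)$ the two theories can have
different Betti numbers.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setting}
Fix a connected reductive $\QQ$-group $G$ and an arithmetic subgroup $\Gamma$.
Write $X$ for the locally symmetric space and $\Xhat$ for its reductive
Borel--Serre compactification. An irreducible regular $G$-module $E$ gives a
local system $\EE$ on $X$, which can be extended over $\Xhat$ in two ways.
Truncating by degree gives intersection cohomology \cite{GM}, with its two
middle perversities $m$ and $n$. Truncating by weight gives weighted cohomology
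\cite{GHM}, with its two middle profiles $\mu$ and $\nu$. The two complexes of
sheaves are different. The question is whether nevertheless
\begin{equation}\label{eqMain}
I_mH(\Xhat;\EE)\cong W^\mu H(\Xhat;\EE)\quad\text{and}\quad
I_nH(\Xhat;\EE)\cong W^\nu H(\Xhat;\EE)
\end{equation}
whenever $E$ is conjugate self-contragredient.

\subsection{Earlier work}
For Hermitian $X$, \eqref{eqMain} follows from \cite{GHM} and from Saper's
proof \cite{S1} of the conjecture of Rapoport and Goresky--MacPherson. The
strongest previous result we know is \cite[Theorem~11.6]{S2}, which gives
\eqref{eqMain} if the $\QQ$-root system has no component of type $D$, $E$, or
$F$. It has two ingredients. One is the theorem that bounded $\Lm$-modules are
\emph{mixed}, that is, iterated cones of middle weighted cohomology
$\Lm$-modules \cite[Theorem~10.2]{S2}. The other is the determination of the
micro-support of intersection cohomology \cite[Theorem~17.1,
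Corollary~17.2]{S1}, which is the source of the restriction. In the
introduction to \cite{S1} it is conjectured that this determination is valid in
all types, and in \cite{S2} it is observed that \eqref{eqMain} would then hold
for all $G$.

\subsection{Canonical filtrations}
The decomposition in \cite{S2} is for $\eta=\mu,\nu$ and depends on a sequence
of choices. In Theorem~\ref{thmMixed} we show that for \emph{every} weight
profile $\eta$ a bounded $\Lm$-module has a unique, functorial filtration whose
graded pieces are sums of shifted $\eta$-weighted cohomology $\Lm$-modules. The
multiplicities are again local cohomology groups.

\subsection{Types $D$ and $F$}
Up to isogeny the derived group of $G$ is a product of groups
$\Res_{k/\QQ}G_0$ with $G_0$ absolutely almost simple. Consider the condition
\begin{itemize}
\item[(R)] no $G_0$ has $k$-root system of type $E$, and $k$ has a real place
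whenever the $k$-root system of $G_0$ has type $D_r$ ($r\ge4$) or $F_4$.
\end{itemize}
Under (R) we determine the micro-support of intersection cohomology for all $E$
(Theorem~\ref{thmSS}) and prove \eqref{eqMain} (Theorem~\ref{thmIso}). This
covers all classical groups over fields with a real place, for instance
$\operatorname{SO}(r,r)$ over $\QQ$, and all groups of relative type $F_4$ over
such fields.

\subsection{A counterexample}
The conjecture itself is false. In each of the types $D_r$, $E_6$, $E_7$,
$E_8$, and $F_4$, the description of the micro-support fails for some $E$ over
some totally imaginary field (Proposition~\ref{propSharp}). For $E_8$ it fails
even when $E$ is conjugate self-contragredient (Proposition~\ref{propE8}), and
the failure survives in global cohomology. Our main result,
Theorem~\ref{thmCounter}, gives for $G=\Res_{\QQ(\zeta_5)/\QQ}E_8$ an explicit
conjugate self-contragredient $E$ such that, for some congruence subgroup,
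\[
\dim I_nH^{242}(\Xhat;\EE)>\dim W^\nu H^{242}(\Xhat;\EE).
\]
The pair $m$, $\mu$ behaves likewise in the dual degree $254$.

\subsection{Methods}
We work within Saper's theory. The complex of \S\ref{secIC} computes his
combinatorial intersection cohomology \cite[\S5.5]{S1}, our degree bounds are
his Mayer--Vietoris and Fary estimates, and Lemma~\ref{lemSign} is a form of
his Basic Lemma. The use of an extremal coordinate in
Proposition~\ref{propGood} was suggested by his remark that the known types
have a quasi-minuscule representation with linearly ordered weights. We add a
vanishing criterion that isolates a few simple roots, and the observation that
several complex places can be combined to defeat it. The passage to global
cohomology uses theorems of Nair \cite{Nair} and Franke \cite{Franke}, and
Clozel's method \cite{Cl1} of producing cuspidal cohomology by automorphic
induction.

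\subsection{What remains open}
We do not decide \eqref{eqMain} for type $E$ over fields with a real place, nor
for types $D$, $F$, $E_6$, and $E_7$ over totally imaginary fields.

\section{Notation}

\subsection{}
We use the notation of \cite[\S\S2--6]{S2}. For a parabolic $\QQ$-subgroup $P$
we have the Levi quotient $L_P=M_PS_P$, the nilradical $\n_P$, the split
component $\sa_P$, and the simple roots $\D_P$. A parabolic $Q\ge P$
corresponds to $\D_P^Q\subseteq\D_P$. We regard $\sa_P^*$ as a subspace of
$\sa^*$, the space attached to a minimal parabolic. The Weyl groups of $G_\CC$
and $L_{P,\CC}$ are $W$ and $W^P$. For an irreducible $L_P$-module $V$ let
$\xi_V$ be the character of $S_P$. We abbreviate ``conjugate
self-contragredient'' to \emph{self-dual}; it means $V^*\cong\overline V$ as
modules for the Lie algebra of $M_P$.

\subsection{}
An $\Lm$-module $\M$ consists of graded $L_P$-modules $E_P$ and maps
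$f_{PQ}\colon H(\n_P^Q;E_Q)\to E_P[1]$. One has $i_P^!\M=E_P$ and
$i_P^*\ihat_Q^!\M=\bigoplus_{P\le R\le Q}H(\n_P^R;E_R)$, with differentials
induced by the $f$'s; for $Q=G$ this is $i_P^*\M$. Bounded $\Lm$-modules form a
triangulated homotopy category, on which $H(\Xhat;\cdot)$ is cohomological.

Let $\D_P^{Q_V}$, respectively $\D_P^{Q_V'}$, consist of the $\al\in\D_P$ for
which $\langle\xi_V+\rho,\al^\vee\rangle$ is $<0$, respectively $\le0$. The
\emph{micro-support} $\mS(\M)$ is the set of self-dual $V$ with
$H(i_P^*\ihat_Q^!\M)_V\ne0$ for some $Q_V\le Q\le Q_V'$.

\subsection{}
Fix a weight profile $\eta\in\sa^{G*}$. The middle profiles are $\nu=-\rho$ and
$\mu=-\rho+\epsilon\rho$, with $\epsilon>0$ small. For an irreducible
$L_R$-module $V$ put $\zeta_V=\xi_V-\eta_R$ and
$\W_V=\ihat_{R*}\W^\eta\mathcal C(V)$. We need two facts.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} \cite[Proposition~6.3]{S2} For $P\le R$, the module
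$H(i_P^*\W_V)$ is the sum of the constituents $U$ of $H(\n_P^R;V)$ such that
$\zeta_U-\zeta_V$ has all coefficients $\ge0$ in the basis $\D_P^R$. Up to a
shift by $\#\D_P^R$, the module $H(i_P^!\W_V)$ is the sum of those for which
all coefficients are $<0$. For $P\not\le R$ both vanish.
\item\label{W2} \cite[Corollary~6.9]{S2} If $\eta$ is a middle profile and $V$
is not self-dual, then $H(\Xhat;\W_V)=0$.
\end{enumerate}

\section{The local complex}\label{secLocal}

\subsection{}
Fix $\M$, $P$, and an irreducible $L_P$-module $V$. Put $I=\D_P$. For
$K\subseteq I$ define $P_K\ge P$ by $\D_P^{P_K}=I\setminus K$, and set
\[
C_K=\Hom_{L_P}\bigl(V,H(\n_P^{P_K};E_{P_K})\bigr),\qquad
C[K_1,K_2]=\bigoplus_{K_1\subseteq K\subseteq K_2}C_K .
\]
The differential of $i_P^*\M$ maps $C_K$ into the sum of the $C_{K'}$ with
$K'\supseteq K$, so each $C[K_1,K_2]$ is a complex. With $R=P_K$, the complexes
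$C[\emptyset,K]$ and $C_K$ give the multiplicity of $V$ in $H(\n_P^R;i_R^*\M)$
and in $H(\n_P^R;i_R^!\M)$. Moreover
\begin{equation}\label{eqType}
H(i_P^*\ihat_Q^!\M)_V=V\otimes H(C[T,I])\qquad\text{for }Q=P_T .
\end{equation}
For $\al\in K\setminus K_1$ and $B\subseteq K$ there are exact sequences of
complexes
\begin{gather}
0\to C[K_1\cup\{\al\},K]\to C[K_1,K]\to C[K_1,K\setminus\{\al\}]\to0,
\label{eqSES}\\
0\to C[B,K]\to C[\emptyset,K]\to
\bigoplus_{J\subseteq B,\ \#J=1}C[\emptyset,K\setminus J]\to\dots\to
C[\emptyset,K\setminus B]\to0 .\label{eqMV}
\end{gather}
The second is exact because a summand $C_{K'}$ with $K'\not\supseteq B$
contributes the augmented cochain complex of the simplex on $B\setminus K'$.

\begin{lem}\label{lemCube}
Let $T_0\subseteq I$. Suppose that $C_K$ is acyclic for $K\not\subseteq T_0$
and that $C[\emptyset,K]$ is acyclic for $\emptyset\ne K\subseteq T_0$. Then
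$C[T,I]$ is acyclic for $T\ne T_0$, and
$H(C[T_0,I])=H(C_\emptyset)[-\#T_0]$.
\end{lem}

\begin{proof}
If $T\not\subseteq T_0$, all $C_K$ with $K\supseteq T$ are acyclic. Otherwise
$C[T,I]$ is quasi-isomorphic to $C[T,T_0]$. Apply \eqref{eqMV} with $B=T$ and
$K=T_0$. The term $C[\emptyset,T_0\setminus J]$ is acyclic unless $J=T=T_0$.
\end{proof}

\section{Canonical filtrations by weighted cohomology}

In this section $\eta$ is arbitrary. Choose $x_0\in\sa$ on which all simple
roots are positive. For an irreducible $L_P$-module $V$ let
$\hgt V=(\zeta_V(x_0),\#\D_P)$, ordered lexicographically. Define
\[
\mult_V\M=\Hom_{L_P}\bigl(V,H(i_P^*\ihat_Q^!\M)\bigr),\qquad
\D_P^Q=\{\al\in\D_P\mid\langle\zeta_V,\al^\vee\rangle<0\}.
\]
Here $Q=Q_V$ if $\eta=\nu$, and $Q=Q_V'$ if $\eta=\mu$.

\begin{thm}\label{thmMixed}
For every bounded $\Lm$-module $\M$ there are heights $c_1>\dots>c_N$ and
distinguished triangles
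\[
\M_{i-1}\to\M_i\to\bigoplus_{\hgt V=c_i}\W_V\otimes\mult_V\M\to\M_{i-1}[1]
\]
with $\M_0=0$ and $\M_N=\M$. As a filtration indexed by heights, this is unique
up to unique isomorphism and functorial in $\M$.
\end{thm}

\begin{proof}
We first show that the $\W_V$ form an exceptional collection. The groups
$\Mor(\M,\N[j])$ are the cohomology of the complex of all families
$(\phi_{PQ})$. Filtering this complex by $P$ gives the graded pieces
$\Hom_{L_P}(i_P^*\M,i_P^!\N)$. Let $V$ and $V'$ be irreducible modules for
$L_R$ and $L_{R'}$, and suppose $U$ occurs in both $H(i_P^*\W_V)$ and
$H(i_P^!\W_{V'})$. As elements of $\sa^*$, the roots in $\D_P$ are nonnegative
combinations of simple roots. So \ref{W1} gives
\[
\zeta_V(x_0)\le\zeta_U(x_0)\le\zeta_{V'}(x_0),
\]
and the second inequality is strict unless $U=V'$. If both are equalities, then
$V'$ occurs in $H(\n_{R'}^R;V)$, so $V'=V$ or $\#\D_{R'}>\#\D_R$. Hence
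$\Mor(\W_V,\W_{V'}[j])=0$ for $\hgt V\ge\hgt V'$, except that
$\Mor(\W_V,\W_V)=\CC$.

The objects $i_{R*}V$ generate the triangulated category. The cone of
$\W_V\to i_{R*}V$ is supported on smaller strata, so by induction the $\W_V$
generate it too. Thus the heights define a semiorthogonal decomposition. This
gives a unique functorial filtration of the stated form \cite{BK}, for some
graded multiplicity spaces.

To identify these spaces it suffices to show that $\mult_U\W_V=0$ for $U\ne V$,
since clearly $\mult_V\W_V=\CC$. We may assume that $U$ occurs in
$H(\n_P^R;V)$ with $P<R$, and we work in $L_R$, so that $I=\D_P^R$. Write
$\zeta=\zeta_U-\zeta_V=\sum_{\al\in I}c_\al\al$. By \ref{W1},
Lemma~\ref{lemCube} applies with $T_0=\{\al\mid c_\al<0\}$. The set $T$ that
computes $\mult_U$ is $\{\al\mid\langle\zeta,\al\rangle\ge0\}$. If $T=T_0$,
then $\langle\zeta,\zeta\rangle=\sum c_\al\langle\zeta,\al\rangle\le0$. So
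$\zeta=0$, and then $T=I$ while $T_0=\emptyset$, a contradiction.
\end{proof}

The same proof works on any admissible subset of $\Xhat$ with a unique maximal
stratum. For the middle profiles one recovers \cite[Theorem~10.2]{S2}; the
ordering by height refines the partial order used there.

\section{Local estimates for intersection cohomology}\label{secIC}

\subsection{}
From now on $\M=\IC p(E)$ with $p=m$ or $n$. Only constituents of $H(\n_P;E)$
occur in $i_P^*\M$, so let $V=H^{\ell(w)}(\n_P;E)_w$ as in Kostant's theorem.
We shift the complexes of \S\ref{secLocal} by $\ell(w)$, so that
$C_\emptyset=\CC$ in degree $0$. Let $\Lambda$ be the highest weight of $V$
plus $\rho$. It is a regular weight of $G_\CC$, and it represents the
infinitesimal character of $E$. Write
\[
\Lambda=\lambda+\Lambda',\qquad\lambda=\xi_V+\rho_P\in\sa_P^*,\qquad
\Lambda'|_{\sa_P}=0 .
\]
Inner products with roots are taken using the Killing form.

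Let $\al$ be a root of $\sa_P$ in $\n_P$. Its \emph{support} is the set of
elements of $I$ that occur in it. Put
$s_\al=\sum_\gamma\sgn\langle\Lambda,\gamma\rangle$, summed over the complex
roots $\gamma$ that restrict to $\al$. Let $d(K)$ be the sum of the $s_\al$
over all $\al$ whose support meets $K$. Let $s(J)$ be the sum over all $\al$
whose support is contained in $J$.

For $R=P_K$, exactly one constituent of $H(\n_R;E)$ has $V$ in its
$\n_P^R$-cohomology. It lies in degree $\ell(w_R)$, and
$d(K)=\dim\n_R-2\ell(w_R)$. The stratum $X_R$ has codimension $\dim\n_R+\#K$.
So the truncation along $X_R$ takes place, after our shift, in degree
\[
p_K=\Bigl\lfloor\frac{d(K)+\#K-\kappa}2\Bigr\rfloor,\qquad
\kappa=\begin{cases}2&\text{if }p=m,\\1&\text{if }p=n.\end{cases}
\]
Explicitly, for $K\ne\emptyset$ let $C_K^\circ=C[\emptyset,K]/C_K$ be the link
complex. The definition of $\IC p(E)$ \cite[\S11.1]{S2} gives
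\begin{equation}\label{eqTrunc}
H(C[\emptyset,K])=\tau^{\le p_K}H(C^\circ_K),\qquad
H(C_K)=\bigl(\tau^{>p_K}H(C^\circ_K)\bigr)[-1].
\end{equation}

\begin{lem}\label{lemCompute}
Let $T_0\subseteq I$. Suppose that $p_K\ge0$ for nonempty
$K\subseteq I\setminus T_0$, and that $p_K\le\#K-2$ for nonempty
$K\subseteq T_0$. Then $H(C[T,I])$ is $\CC[-\#T]$ for $T=T_0$ and is zero
otherwise. If all $s_\al$ vanish, this applies with $T_0=I$ for $p=m$ and with
$T_0=\emptyset$ for $p=n$.
\end{lem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lemCube} by induction on $K\ne\emptyset$.
If $K\subseteq T_0$, then \eqref{eqMV} with $B=K$ gives
$H(C_K^\circ)=\CC[1-\#K]$. This lies above degree $p_K$, so $C[\emptyset,K]$ is
acyclic. If $K\not\subseteq T_0$, then $C_K^\circ$ is quasi-isomorphic to
$C[\emptyset,K\cap T_0]$. That complex is acyclic unless $K\cap T_0=\emptyset$,
in which case it is $\CC$ in degree $0\le p_K$. So $C_K$ is acyclic.
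\end{proof}

\begin{lem}\label{lemSign}
Suppose $V$ is self-dual.
\begin{enumerate}
\item Fix $\al$ and a simple factor of $\mathfrak g$ over $\RR$. The multiset
of numbers $\langle\Lambda',\gamma\rangle$, for $\gamma$ a root of that factor
restricting to $\al$, is symmetric about $0$.
\item Each $s_\al$ is zero or has the sign of $\langle\lambda,\al\rangle$. It
is nonzero if $\langle\Lambda',\gamma\rangle=0$ for some $\gamma$ restricting
to $\al$.
\item If $E$ is also self-dual and all $s_\al$ vanish, then $\lambda$ vanishes
on $\sa_P^G$.
\end{enumerate}
\end{lem}

\begin{proof}
Use a Cartan subalgebra of $\mathfrak l_P$ defined over $\RR$, and let $c$ be
complex conjugation on its weights. Since $\Lambda'$ is the infinitesimal
character of $V|_{M_P}$, some $\tau\in W^Pc$ satisfies
$\tau\Lambda'=-\Lambda'$. It fixes $\lambda$ and permutes the roots in (i),
which proves (i). Averaging over $\tau$ gives
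\[
s_\al=\sgn\langle\lambda,\al\rangle\cdot
\#\{\gamma\mid|\langle\Lambda',\gamma\rangle|<|\langle\lambda,\al\rangle|\},
\]
and (ii) follows since $\Lambda$ is regular. If all $s_\al$ vanish, then
$\Lambda'+\lambda=\Lambda$ and $\Lambda'-\lambda=-\tau\Lambda$ lie in the same
open Weyl chamber. If $E$ is self-dual they are $W$-conjugate on the derived
algebra, so they are equal there.
\end{proof}

\subsection{Good pairs}
Assume $V$ is self-dual, fix $Q_V\le Q\le Q_V'$, and put $S=\D_P^Q$ and
$T=I\setminus S$. Perturb the vector dual to $\lambda$ to a point $x\in\sa_P$
on which no root vanishes and on which $S$ is negative and $T$ is positive. By
Lemma~\ref{lemSign}(ii),
\begin{equation}\label{eqCoherent}
s_\al\,\al(x)\ge0\qquad\text{for all }\al .
\end{equation}
For $B$ contained in $S$ or in $T$ put
$\delta(B)=\max_{J\subseteq B}(\#J-|s(J)|)$. By \eqref{eqCoherent}, $\delta(B)$
is at most the number of $\al\in B$ with $s(\{\al\})=0$.

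\begin{defn}
A pair of subsets $A\subseteq S$, $B\subseteq T$ is \emph{monotone} if
$s_\al\ge0$ whenever the support of $\al$ meets $B$ but not $A$, and
$s_\al\le0$ whenever it meets $A$ but not $B$. A monotone pair is \emph{good}
if either
\begin{enumerate}[label=(\alph*)]
\item $A$ and $B$ are nonempty and $\delta(A)+\delta(B)\le2$, or
\item $A\cup B$ is a single root and $d(A\cup B)\ne0$.
\end{enumerate}
\end{defn}

The pair $(S,T)$ is always monotone, by \eqref{eqCoherent}.

\begin{lem}\label{lemPair}
If a good pair exists, then $C[T,I]$ is acyclic.
\end{lem}

\begin{proof}
Let $(A,B)$ be good. We show by induction on $K\supseteq A\cup B$ that
$C[K_1,K]$ is acyclic whenever $B\subseteq K_1\subseteq K\setminus A$. The
lemma is the case $K=I$, $K_1=T$.

Suppose first that $K=A\cup B$ is a single root. If $K=B$, then $d(K)>0$, so
$p_K\ge0$ and $C_K$ is acyclic. If $K=A$, then $d(K)<0$, so $p_K<0$ and
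$C[\emptyset,K]$ is acyclic.

In every other case $K\setminus A$ and $K\setminus B$ are nonempty. By
\eqref{eqSES} and the inductive hypothesis, all the $C[K_1,K]$ have the same
cohomology. Suppose it is nonzero in degree $j$. Take $K_1=B$. By \eqref{eqMV}
and \eqref{eqTrunc} we have $j\le p_{K\setminus J}+\#J$ for some
$J\subseteq B$. Now take $K_1=K\setminus A$. By \eqref{eqTrunc} we have
$j\ge p_{K\setminus J'}+2$ for some $J'\subseteq A$. Monotonicity gives
\[
d(K\setminus J)\le d(K)-|s(J)|,\qquad d(K\setminus J')\ge d(K)+|s(J')| .
\]
Substituting in the formula for the cutoffs, we obtain
\begin{equation}\label{eqBounds}
3-\delta(A)\ \le\ 2j-d(K)-\#K+\kappa\ \le\ \delta(B).
\end{equation}
This contradicts $\delta(A)+\delta(B)\le2$, which holds in both (a) and (b).
\end{proof}

\section{The isomorphism in types $D$ and $F$}

We keep the notation of \S\ref{secIC}.

\begin{prop}\label{propGood}
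Suppose $V$ is self-dual and some $s_\al$ is nonzero. A good pair exists if $S$
or $T$ is empty, if $\#I\le2$, or if $G$ satisfies \textup{(R)}.
\end{prop}

\begin{proof}
We use induction on $\#I$. Suppose $\al_0\in I$ lies in the support of no $\al$
with $s_\al\ne0$. Pass to the Levi quotient of $P_{\{\al_0\}}$. This preserves
the hypotheses and all nonzero $s_\al$, and a good pair there is good for $G$.
So assume there is no such $\al_0$. Then every monotone pair consisting of one
root is good. A good pair for one factor of $G$ is good for $G$, so we may also
assume $G=\Res_{k/\QQ}G_0$ with $G_0$ absolutely almost simple.

If $S$ or $T$ is empty, any single root is monotone. Otherwise $(S,T)$ is good
provided that at most two $\al\in I$ have $s(\{\al\})=0$. This settles
$\#I\le2$, and with it type $G_2$. Assume from now on that $S$ and $T$ are
nonempty, that $\#I\ge3$, and that (R) holds.

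\smallskip\noindent\emph{Types $A$, $B$, $C$, $BC$, $D$.}
There are coordinates $z_1,\dots,z_h$ on $\sa_P$ in which the roots are among
$\pm z_i\pm z_j$, $\pm z_i$, $\pm2z_i$. In type $A$ only the differences occur
and the coordinates are taken modulo translation. The set $I$ consists of the
$z_i-z_{i+1}$ and, outside type $A$, one further root. That root is $z_h$ or
$2z_h$, except that it is $z_{h-1}+z_h$ in type $D_r$ when $I$ contains both
end nodes of the fork.

Choose $j$ maximizing $|z_j(x)|$ and let $y$ be $\sgn z_j(x)$ times the $j$th
unit vector. In type $A$, maximize $z_j(x)$ and let $y$ be the unit vector.
Every root positive on $y$ is positive on $x$. Let $A$ and $B$ be the sets of
simple roots that are negative and positive on $y$. By \eqref{eqCoherent} this
is a monotone pair. Each of $A$, $B$ has at most one element, so the pair is
good, except in the forked case with $j=h-1$.

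In that case one of the two sets is $\{z_{h-2}-z_{h-1}\}$ and the other is
$\{\beta_+,\beta_-\}$, where $\beta_\pm=z_{h-1}\pm z_h$. It suffices to show
that $s(\{\beta_+,\beta_-\})\ne0$, for then $\delta(\{\beta_+,\beta_-\})\le1$.
A group of relative type $D_r$ is split over $k$ \cite{Tits}. Fix a real place.
The roots at that place which restrict to $\beta_\pm$ are the $e_i\pm e_r$,
with $i$ in a certain block of indices. Those which restrict to
$\beta_++\beta_-$ are the $e_i+e_{i'}$, with $i\ne i'$ in the same block. Put
$u_i=\langle\Lambda',e_i\rangle$. By Lemma~\ref{lemSign}(i) both multisets
$\{u_i\pm u_r\}$ are symmetric, so both have sum zero. Hence $u_r=0$ and
$\{u_i\}$ is symmetric. So either some $u_i=0$, or $u_i+u_{i'}=0$ for some
$i\ne i'$. By Lemma~\ref{lemSign}(ii), $s_{\beta_+}$ or $s_{\beta_++\beta_-}$
is nonzero. By \eqref{eqCoherent} there is no cancellation in
$s(\{\beta_+,\beta_-\})$.

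\smallskip\noindent\emph{Type $F_4$.}
Number the simple $k$-roots so that $\al_1,\al_2$ are long. Long $k$-roots have
multiplicity one \cite{Tits}. Suppose $\al$ is the restriction of exactly one
$k$-root, and that root is long. Then Lemma~\ref{lemSign}, applied at a real
place, gives $s_\al\ne0$. This applies to $\al_1$ and $\al_2$ if $\#I=4$. It
applies to $\al_1$ if $I$ omits only $\al_3$ or only $\al_4$, and to $2\al_3$
if $I$ omits only $\al_2$. In all these cases $(S,T)$ is good.

There remains $I=\{\al_2,\al_3,\al_4\}$. The definition of a good pair is
symmetric under reversing all signs, so we may assume $\#S=1$. If $S=\{\al_2\}$
or $\{\al_4\}$, then $(S,\{\al_3\})$ is good, because supports are connected.
Let $S=\{\al_3\}$. The roots in $\n_P$ that involve $\al_3$ but not $\al_2$ are
$\al_3$ and $\al_3+\al_4$. So $(S,\{\al_2\})$ is good if
$(\al_3+\al_4)(x)<0$. Those that involve $\al_3$ but not $\al_4$ are
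nonnegative combinations of $\al_3$ and $\al_2+\al_3$. So $(S,\{\al_4\})$ is
good if $(\al_2+\al_3)(x)<0$. Suppose both sums are positive on $x$. Every
positive root $\sum c_i\al_i$ of $F_4$ with $c_4>0$ has $c_3\le c_2+c_4$. Its
restriction is therefore a nonnegative combination of $\al_2$, $\al_4$,
$\al_2+\al_3$, and $\al_3+\al_4$. Hence $(\emptyset,\{\al_4\})$ is good.
\end{proof}

\begin{thm}\label{thmSS}
Assume \textup{(R)} and let $E$ be any irreducible regular $G$-module. Then
$\mS(\IC p(E))$ consists of the self-dual constituents $V$ of the modules
$H(\n_P;E)$ such that all $s_\al$ vanish, and such that $Q_V=P$ if $p=m$ and
$Q_V'=G$ if $p=n$. For such $V$ the group $H(i_P^*\ihat_Q^!\IC p(E))_V$ is
nonzero only for $Q=P$ if $p=m$, and only for $Q=G$ if $p=n$.
\end{thm}

\begin{proof}
Use \eqref{eqType}. If some $s_\al\ne0$, apply Proposition~\ref{propGood} and
Lemma~\ref{lemPair}. Otherwise apply Lemma~\ref{lemCompute}.
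\end{proof}

\begin{thm}\label{thmIso}
If $G$ satisfies \textup{(R)} and $E$ is self-dual, then \eqref{eqMain} holds.
\end{thm}

\begin{proof}
Let $(p,\eta)$ be $(m,\mu)$ or $(n,\nu)$. Suppose $V$ is a self-dual
$L_P$-module with $P\ne G$ and $\mult_V\IC p(E)\ne0$. By Theorem~\ref{thmSS}
all $s_\al$ vanish, so $Q_V=P$ and $Q_V'=G$ by Lemma~\ref{lemSign}(iii). Thus
$\mult_V$ is computed with $Q=G$ for $p=m$ and with $Q=P$ for $p=n$, and it
vanishes by Theorem~\ref{thmSS}. This is a contradiction. So in
Theorem~\ref{thmMixed} the only block with self-dual coefficients is $\W_E$,
which occurs once and without shift. The other blocks have no cohomology by
\ref{W2}.
\end{proof}

\section{Unexpected micro-support}\label{secExamples}

In this section $p=n$.

\subsection{Complex places}\label{ssecComplex}
Let $k$ be totally imaginary, let $G_0$ be split, simply connected, and almost
simple, and let $G=\Res_{k/\QQ}G_0$. Then $G_\CC$ contains two copies of $G_0$
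for each archimedean place $v$, and complex conjugation exchanges them. Let $P$
be a standard parabolic. Let $\lambda_0$ be a weight of $G_0$ orthogonal to the
roots of $L_P$. Choose weights $y_v$ such that the $\lambda_0\pm y_v$ are
regular.

Let $E$ have infinitesimal character $(\lambda_0+y_v,\lambda_0-y_v)_v$. Let $V$
be the constituent of $H(\n_P;E)$ whose $\Lambda$ is $W^P$-conjugate to this
weight. Then $\lambda=(\lambda_0,\lambda_0)_v$, and $\Lambda'$ is
$W^P$-conjugate to $(y_v,-y_v)_v$. Hence $V$ is self-dual. Put
\[
N_v=\{\gamma\text{ a root of }G_0\mid
\langle\lambda_0,\gamma\rangle>|\langle y_v,\gamma\rangle|\}.
\]
The two copies of a positive root $\gamma$ at $v$ contribute $\pm2$ to the
corresponding $s_\al$ if $\pm\gamma\in N_v$, and $0$ otherwise. Thus
$\frac12d(K)$ is the number of positive roots minus the number of negative
roots in $\coprod_vN_v$ whose support meets $K$.

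Suppose $\lambda_0$ is negative on one root $a\in I$ and positive on
$T=I\setminus\{a\}$. Then $Q_V=Q_V'=P_T$. Suppose also that
\begin{equation}\label{eqPattern}
d(\{\al\})<0\text{ for }\al\in T,\qquad d(K)=0\text{ for all other }K .
\end{equation}
Then Lemma~\ref{lemCompute} applies with $T_0=T$, and we obtain
\begin{equation}\label{eqExtra}
H(i_P^*\ihat_{Q_V}^!\IC n(E))_V=V[-\tfrac12\dim\n_P-\#T].
\end{equation}
So $V\in\mS(\IC n(E))$, although the $s_\al$ do not all vanish.

\begin{prop}\label{propSharp}
In each of the types $D_r$ \textup($r\ge4$\textup), $E_6$, $E_7$, $E_8$, and
$F_4$, the conclusion of Theorem~\textup{\ref{thmSS}} fails for some totally
imaginary $k$ and some $E$.
\end{prop}

\begin{proof}
Let $\gamma$ be a root with $\langle\lambda_0,\gamma\rangle>0$. If $y_v$ is a
large multiple of a weight orthogonal to no roots but $\pm\gamma$, then
$N_v=\{\gamma\}$. So we may prescribe one such root at each place. The table
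uses Bourbaki's numbering. It gives the inner products of $\lambda_0$ with $I$,
up to a positive factor, and the coefficients on $I$ of the prescribed roots.
\[
\begin{array}{c|c|c|l}
 &I&\lambda_0&\text{roots}\\\hline
D_r&\al_{r-3},\dots,\al_r&(3,-5,3,3)&1110,\ 1101,\ 0111,\ -1211\text{ three times}\\
E_r&\al_1,\al_4,\al_r&(5,-4,5)&110,\ 011,\ -131\text{ twice}\\
F_4&\al_1,\al_2,\al_4&(10,-8,5)&110,\ 012,\ -121\text{ twice}
\end{array}
\]
In each row \eqref{eqPattern} holds, with $d(\{\al\})=-2$ for $\al\in T$.
\end{proof}

\subsection{A self-dual example}\label{ssecE8}
To make $E$ self-dual we need $y_v-\lambda_0$ and $y_v+\lambda_0$ to be
conjugate under the Weyl group of $G_0$, which is much more restrictive. Take
$G_0=E_8$ and $k=\QQ(\zeta_5)$, a field with two complex places. The roots are
the $\pm e_i\pm e_j$, $0\le i<j\le7$, and the $\frac12(\pm,\dots,\pm)$ with an
even number of minus signs. We use the following simple system, in Bourbaki's
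numbering:
\begin{gather*}
\al_1=e_0+e_4,\quad\al_2=e_1-e_2,\quad\al_3=e_3-e_4,\quad
\al_4=\tfrac12(--+-+---),\\
\al_5=e_6+e_7,\quad\al_6=e_5-e_6,\quad\al_7=e_6-e_7,\quad
\al_8=\tfrac12(+++----+).
\end{gather*}
Let $I=\{\al_1,\al_4,\al_8\}$, so that $\dim\n_P=4\cdot112=448$. The
coefficients of $\al_1$, $\al_4$, $\al_8$ in a vector $\sum x_ie_i$ are
\[
c_1=x_1+x_2+x_3+x_4,\quad c_4=-2x_0+3(x_1+x_2)+2(x_3+x_4),\quad c_8=x_1+x_2 .
\]
Put
\begin{align*}
\lambda_0&=(20,2,2,-1,-1,0,0,0),\\
y_1&=(0,0,100,101,99,-302,-300,-298),\\
y_2&=(-2,0,20,101,-101,200,400,-580).
\end{align*}
The weight $\lambda_0$ takes the values $19$, $-10$, $13$ on $I$ and vanishes
on the other simple roots. For an integer $t\ge1$ let $E_t$ and $V_t$ be the
modules attached in \S\ref{ssecComplex} to $t\lambda_0$, $ty_1$, $ty_2$.

\begin{prop}\label{propE8}
The module $E_t$ is self-dual, and $\mult_{V_t}\IC n(E_t)=\CC[-226]$ for
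$\eta=\nu$. In particular the conjecture of \cite{S1} fails for self-dual
coefficients.
\end{prop}

\begin{proof}
We have
\begin{align*}
y_1+\lambda_0&=(20,2,102,100,98,-302,-300,-298),\\
y_1-\lambda_0&=(-20,-2,98,102,100,-302,-300,-298),\\
y_2+\lambda_0&=(18,2,22,100,-102,200,400,-580),\\
y_2-\lambda_0&=(-22,-2,18,102,-100,200,400,-580).
\end{align*}
The two vectors in each pair differ by a permutation and an even number of sign
changes. Hence $E_t$ is self-dual.

We now list $N_1$ and $N_2$. For $\gamma=\pm e_i\pm e_j$ we have
$|\langle\lambda_0,\gamma\rangle|\le22$. We also have
$|\langle y_1,\gamma\rangle|\ge99$ unless $i$ and $j$ lie together in
$\{0,1\}$, $\{2,3,4\}$, or $\{5,6,7\}$. Likewise
$|\langle y_2,\gamma\rangle|\ge81$ unless they lie together in $\{0,1,2\}$ or
$\{3,4\}$. The few remaining roots of this kind are checked directly.

For $\gamma=\frac12(1,\sigma_1,\dots,\sigma_7)$ we have
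$14\le2\langle\lambda_0,\gamma\rangle\le26$. The number
$2\langle y_1,\gamma\rangle$ is within $6$ of
\[
100(\sigma_2+\sigma_3+\sigma_4)-300(\sigma_5+\sigma_6+\sigma_7),
\]
which is a multiple of $200$. So $\gamma\in N_1$ exactly when this multiple is
zero. The number
\[
2\langle y_2,\gamma\rangle=-2+20\sigma_2+101(\sigma_3-\sigma_4)
+200\sigma_5+400\sigma_6-580\sigma_7
\]
equals $-2$ if $\sigma_3=\sigma_4$ and $\sigma_5=\sigma_6=\sigma_7=-\sigma_2$.
Otherwise its absolute value is at least $38$. In all cases parity determines
$\sigma_1$. No root has
$|\langle y_v,\gamma\rangle|=|\langle\lambda_0,\gamma\rangle|$, so the weights
$\lambda_0\pm y_v$ are regular.

The outcome is the following table, in which $\omega$ runs over the three
triples of signs with exactly one minus sign.
\[
\begin{array}{l|c||l|c}
N_1&(c_1,c_4,c_8)&N_2&(c_1,c_4,c_8)\\\hline
e_0+e_1&(1,1,1)&e_0+e_1,\ e_0+e_2&(1,1,1)\\
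e_0-e_1&-(1,5,1)&e_0-e_1&-(1,5,1)\\
e_2-e_3,\ e_2-e_4&(0,1,1)&-e_3-e_4&-(2,4,0)\\
\frac12(+-+++,\omega)&(1,1,0)&\frac12(+-+++---)&(1,1,0)\\
\frac12(+----,-\omega)&-(2,6,1)&\frac12(+-+-----)&-(1,3,0)\\
&&\frac12(+--+++++)&-(0,2,1)\\
&&\frac12(+----+++)&-(2,6,1)
\end{array}
\]
Counted with sign, the support $\{\al_1,\al_4\}$ occurs $3-1=2$ times, the
support $\{\al_4,\al_8\}$ occurs $2-1=1$ time, and the support $I$ occurs
$-3+0=-3$ times. No other support occurs. Hence $d(\{\al_1\})=-2$,
$d(\{\al_8\})=-4$, and $d(K)=0$ otherwise. This is \eqref{eqPattern}, and
\eqref{eqExtra} finishes the proof.
\end{proof}

\section{Intersection cohomology differs from weighted cohomology}

Keep the data of \S\ref{ssecE8} and take $\eta=\nu$. The block $\W_{V_t}$
occurs in $\IC n(E_t)$. We must show that it has cohomology, and that this
cohomology is cancelled neither by $\W_{E_t}$ nor by other blocks.

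\begin{thm}\label{thmCounter}
Let $G=\Res_{\QQ(\zeta_5)/\QQ}E_8$ and $E=E_t$ with $t$ sufficiently large.
There is a neat congruence subgroup $\Gamma$ for which
\begin{align*}
\dim I_nH^{242}(\Xhat;\EE)&>\dim W^\nu H^{242}(\Xhat;\EE),\\
\dim I_mH^{254}(\Xhat;\EE)&>\dim W^\mu H^{254}(\Xhat;\EE).
\end{align*}
\end{thm}

The proof needs some preparation.

\subsection{The Hecke action}\label{ssecHecke}
The ring of integers $\mathcal O$ of $k$ is principal. So the strata for
$G_0(\mathcal O)$ are indexed by the standard parabolics, and we work with
$\Lm$-modules for this group. Conjugation by $G(\QQ)$ transports their data to
all parabolics, and so defines $\Lm$-modules at every level.

The realization of an $\Lm$-module is a sum of complexes of special
differential forms \cite[\S4]{S1}. Its differential is built from the exterior
derivative, restriction to boundary faces, projection to Lie algebra
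cohomology, and the $f_{PQ}$. These operations are defined on the symmetric
space and its faces, and they commute with $G(\QQ)$. Thus $G(\QQ)$ acts on
\[
\HH(\M)=\varinjlim H(\Xhat;\M),
\]
the limit over congruence subgroups. By strong approximation $\HH(\M)$ is an
admissible $G(\Af)$-module, whose invariants under a compact open subgroup are
the cohomology at that level. Distinguished triangles give equivariant long
exact sequences.

Let $V$ be an irreducible $L_R$-module. Summing over the strata of type $R$
shows that $\HH(\W_V)$ is the unnormalized induction, from $R(\Af)$ to
$G(\Af)$, of the adelic weighted cohomology $\HH_R(V)$ of $L_R$. We use the
following description of $\HH_R(V)$.

By \cite[Corollary~A]{Nair}, lower middle weighted cohomology is naturally
isomorphic to the relative Lie algebra cohomology of Franke's space $S_{\log}$
tensored with $V$. (Nair treats semisimple groups; a finite cover of $X_R$ is
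the product of a torus with the space for the derived group.) By
\cite[Theorems~14 and~16]{Franke} one may replace $S_{\log}$ by its subspace of
automorphic forms. That subspace has a filtration whose quotients are built
from representations unitarily induced from the discrete spectra of Levi
subgroups. Noncuspidal discrete representations are themselves subquotients of
properly induced ones. So at any finite place:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} every irreducible subquotient of $\HH_R(V)$ is unitary after
twisting by the positive character determined by $\xi_V$;
\item\label{F2} the supercuspidal part of $\HH_R(V)$ equals the supercuspidal
part of the cuspidal cohomology.
\end{enumerate}

\begin{lem}\label{lemCusp}
The group $L_P$ is isomorphic to $\Res_{k/\QQ}(\GL_2\times\GL_2\times\GL_4)$.
For some prime $\p$ of $k$ it has a cuspidal automorphic representation $\Pi$
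which is supercuspidal at $\p$ and has nonzero cohomology with coefficients in
$V_t$.
\end{lem}

\begin{proof}
The Levi factor has simple roots $\al_2$; $\al_3$; and $\al_5,\al_6,\al_7$. Put
\[
\varpi=-\al_1,\qquad\varpi'=\al_5+\al_6+\al_7+\al_8,\qquad
\varpi''=-\al_4-\varpi-\varpi'.
\]
These weights pair to $1$ with $\al_3$, $\al_5$, $\al_2$ respectively, and to
$0$ with the other simple roots of the Levi factor. Together with those five
roots they form a basis of the $E_8$ lattice. This identifies the root datum.

Consider one factor $\GL_N$, with $N=2$ or $4$. The two infinitesimal
characters of $V_t$ at $v$ add up to a character of the Levi factor that does
not depend on $v$. So on this factor the infinitesimal character of $V_t^*$ at
$v$ has the form $(a_{v,i})_i$, $(b-a_{v,i})_i$, with $a_{v,i}\in\frac12+\ZZ$
and with $b\in\ZZ$ independent of $v$.

Let $k'$ be the compositum of $k$ with the totally real subfield of degree $N$
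in $\QQ(\zeta_{17})$. It is a CM field, cyclic of degree $N$ over $k$. Choose
$\p$ inert in the extension of degree $4$, and hence in both. We claim that
$k'$ has a Hecke character $\chi$ with the following two properties. Its
components at the $N$ places over $v$ are
$z^{a_{v,i}}\bar z^{\,b-a_{v,i}}$. Its component at $\p$ has trivial stabilizer
in $\operatorname{Gal}(k'/k)$.

Indeed, choose a character of the units at $\p$ with trivial stabilizer. Since
$k'$ is CM, this character and the prescribed archimedean character are both
trivial on a subgroup of finite index in the global units. By Chevalley's
theorem \cite{Chev} that subgroup contains a congruence subgroup of level prime
to $\p$. So the local data extend to a Hecke character.

The automorphic induction of $\chi$ to $\GL_N$ exists and is compatible with
local automorphic induction \cite{Hen}. It is supercuspidal at $\p$ \cite{HH},
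hence cuspidal. Its archimedean components are the essentially tempered
principal series with the infinitesimal character of $V_t^*$, and these have
nonzero cohomology \cite[Lemme~3.14]{Cl2}. Let $\Pi$ be the product of the
representations obtained for the three factors.
\end{proof}

\begin{lem}\label{lemBlocks}
Let $V\ne E_t$ be a self-dual $L_R$-module with $\mult_V\IC n(E_t)\ne0$. Then
$\lambda\ne0$ and $\#\D_R\ge3$. If $L_R$ is conjugate to $L_P$, then
$\mult_V\IC n(E_t)$ is concentrated in degree $226$.
\end{lem}

\begin{proof}
If all $s_\al$ vanished, Lemma~\ref{lemSign}(iii) would give $T=\D_R$, and the
multiplicity would vanish by Lemma~\ref{lemCompute}. So some $s_\al\ne0$, and
hence $\lambda\ne0$. By Proposition~\ref{propGood} and Lemma~\ref{lemPair}, the
sets $S$ and $T$ are nonempty and $\#\D_R\ge3$.

Let $\#\D_R=3$. The derivation of \eqref{eqBounds} applies to $(A,B)=(S,T)$ and
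$K=\D_R$, with no need for induction. Since $\delta(S)\le\#S$ and
$\delta(T)\le\#T$, it forces $2j=d(K)+2+\#T$. As
$2\ell(w)=\dim\n_R-d(K)$, the unshifted degree is
$\frac12\dim\n_R+1+\frac12\#T$. If $L_R$ is conjugate to $L_P$, then
$\dim\n_R=448$. The degree is an integer, so $\#T=2$ and the degree is $226$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thmCounter}}]
Apply Theorem~\ref{thmMixed} to $\M=\IC n(E_t)$, and refine the filtration so
that each step adds one shifted block. By \ref{W2} we may ignore the blocks
whose coefficients are not self-dual. Take $\p$ and $\Pi$ from
Lemma~\ref{lemCusp}. Choose a prime $\q\ne\p$ at which $\Pi$ is unramified, and
replace $\HH$ everywhere by its $G_0(\mathcal O_\q)$-invariants. The spherical
Hecke algebra at $\q$ acts locally finitely. An eigencharacter has a Satake
parameter, whose real part is a vector $r\in\RR^8$ defined up to the Weyl
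group.

\smallskip\noindent\emph{Weighted cohomology is a direct summand.}
For a self-dual block $\W_V$, the weight $\lambda$ has four equal components
$\lambda_V\in\RR^8$. We have $2\lambda=\Lambda+\tau\Lambda$, with $\tau$ as in
the proof of Lemma~\ref{lemSign}. So $2\lambda_V$ lies in $t$ times the $E_8$
lattice. By Lemma~\ref{lemBlocks}, $\|\lambda_V\|\ge t/\sqrt2$ if $V\ne E_t$.

A unitary spherical representation has a bounded spherical function, so the
real part of its parameter lies in the convex hull of the orbit of $\rho$
\cite{Mac}. For $E_8$ and its Levi subgroups $\|\rho\|<25$. The twist in
\ref{F1} and the normalization of induction together shift the real part by
$-\lambda_V$. Hence every eigencharacter on $\HH(\W_V)$ satisfies
\[
\bigl|\,\|r\|-\|\lambda_V\|\,\bigr|<25 .
\]
Take $t$ so large that $t/\sqrt2>50$. Split $\HH=\HH'\oplus\HH''$ according to
whether $\|r\|<25$ or $\|r\|\ge25$. Both summands are cohomological functors.
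The first kills every block other than $\W_{E_t}$, and the second kills
$\W_{E_t}$. Therefore
\begin{equation}\label{eqSplit}
\HH(\M)\cong\HH(\W_{E_t})\oplus\HH''(\M).
\end{equation}

\smallskip\noindent\emph{The complement is nonzero.}
Let $\Psi$ be the summand of $\HH''$ in the Bernstein decomposition at $\p$
\cite{Ber} whose supercuspidal supports lie on conjugates of $L_P$. It is again
cohomological. Suppose $\Psi(\W_V)\ne0$ for a block on the stratum $X_R$. Then
$V\ne E_t$, and $L_R$ contains a conjugate of $L_P$, because $\HH(\W_V)$ is
induced from $R$. Since $\#\D_R\ge3=\#\D_P$, the two Levi subgroups are
conjugate. By Lemma~\ref{lemBlocks} the block is shifted by $226$.

By \ref{F2}, $\Psi(\W_V)$ is induced from the cohomology of cuspidal
representations of $L_R$ that are supercuspidal at $\p$ and unramified at $\q$.
For a cohomological cuspidal representation of $\GL_N$, the lowest nonzero
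degree is $\binom N2$ at each complex place \cite[Lemme~3.14]{Cl2}. So the
lowest nonzero degree of $\Psi(\W_V)$ is $2(1+1+6)=16$.

Thus every shifted block $\mathcal B$ has $\Psi^j(\mathcal B)=0$ for $j<242$,
and has $\Psi^{242}(\mathcal B)\ne0$ if $\Psi(\mathcal B)\ne0$. By
Proposition~\ref{propE8} and Lemma~\ref{lemCusp}, the block $\W_{V_t}[-226]$
occurs and has $\Psi\ne0$. Let $\M_i$ be the first step of the filtration that
adds a block with $\Psi\ne0$. Then $\Psi(\M_{i-1})=0$, so
$\Psi^{242}(\M_i)\ne0$. All later maps
$\Psi^{242}(\M_{i'-1})\to\Psi^{242}(\M_{i'})$ are injective, since
$\Psi^{241}$ kills every shifted block. Hence $\HH''(\M)$ is nonzero in degree
$242$.

Now take invariants in \eqref{eqSplit} under a sufficiently small compact open
subgroup away from $\q$. This gives the first inequality, for a neat $\Gamma$.
The second follows by Poincar\'e duality \cite{GM,GHM}, since $\dim X=496$ and
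$E_t^*\cong E_t$.
\end{proof}

\end{document}
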